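\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T^2}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of global regularity for two-dimensional Navier-Stokes equations coupled with nonlinear Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract } We give a short proof of the theorem of Constantin and Seregin on the Navier-Stokes Fokker-Planck system on the two-dimensional torus. By relative entropy, the added stress is a Lipschitz function of the history of the velocity gradient along a particle path, with a constant that does not depend on the size of that gradient. Existence, uniqueness and double exponential gradient bounds then follow from a contraction on the whole time interval.

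\bigskip

\noindent{\bf Mathematics Subject Classification}: 35Q30, 35Q84, 76A05.

\section{Introduction}

A viscous fluid carrying microscopic particles is modeled in \cite{c,c-smo} by
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla \Pi=\dv\Sigma[f],\qquad \dv u=0,\\[3pt]
\partial_t f+u\cdot\nabla f+\dv_g\big((\nabla u:c)f\big)=\kappa\Delta_g f+\kappa\dv_g\big(f\nabla_gU[f]\big).
\end{array}
\right.
\end{equation}
Here $u(x,t)$ is the velocity, $\Pi(x,t)$ is the pressure, $x\in\T$, and $\nu,\kappa>0$. The particle configurations $m$ have density $f(x,m,t)$ on a smooth, compact, connected, $N$-dimensional Riemannian manifold $(M,g)$ without boundary. Operators with the subscript $g$ act in $m$, and the others act in $x$. We are given smooth vector fields $c_{ij}$ on $M$ and a symmetric Lipschitz function $k$ on $M\times M$. We write $A:c=\sum A_{ij}c_{ji}$ and $(\nabla u)_{ij}=\partial_ju_i$. The potential and the added stress of $F\in L^1(M)$ are
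\[
U[F](m)=\int_Mk(m,m')F(m')\,dm',\qquad
\Sigma_{ij}[F]=\int_M\big(c_{ij}\cdot\nabla_gU[F]-\dv_gc_{ij}\big)F\,dm .
\]
Let $\cP\subset L^1(M)$ be the set of probability densities. Since $k$ is Lipschitz,
\begin{equation}\label{U}
\|\nabla_gU[F]\|_{L^\infty(M)}\le C\|F\|_{L^1(M)},
\end{equation}
and so there is a number $S\ge1$ such that
\begin{equation}\label{S}
|\Sigma[F]|\le S,\qquad |\Sigma[F]-\Sigma[\wt F]|\le S\|F-\wt F\|_{L^1(M)}\qquad(F,\wt F\in\cP).
\end{equation}

Constantin and Masmoudi \cite{cm} established global regularity in the plane, for smooth $k$, by Littlewood-Paley estimates with loss of derivatives. The quantitative theorem on the torus that we reprove is due to Constantin and Seregin \cite{cs}. They bound $u$ by combining an $L^r$ energy estimate, a local existence theorem and a De Giorgi type regularity theorem \cite{csh}. They bound $\nabla f$ in a negative Sobolev space on $M$ by a differential inequality from \cite{c,c-smo,cftz}. Chupin \cite{ch} adapted their scheme to integral constitutive laws. The simplest earlier proof of global regularity known to us is that of Lei and Wang \cite{lw}, who replaced the losing estimates of \cite{cm} by the more direct Littlewood-Paley method of \cite{lmz}. In these works, a priori estimates serve to continue a local solution that has to be constructed separately.

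Our proof never differentiates the Fokker-Planck equation. We solve it along each particle path and compare two paths in $L^1(M)$, using relative entropy. The comparison involves only the difference of the two drifts. The size of $\nabla u$ therefore enters only through the separation of the paths, and a logarithmic bound on $\nabla u$ is enough to control this. The same comparison bounds $\nabla\Sigma[f]$, provides the contraction that constructs the solution, and proves uniqueness. The bound on $u$ comes from counting how often $\|u\|_{L^6}$ can double in unit time. No frequency decomposition, commutator estimate, local regularity theory or continuation argument is needed.

Several ingredients are borrowed, and we include their short proofs. The entropy inequality for two different drifts is a case of the estimates of Bogachev, R\"ockner and Shaposhnikov \cite{brs}. Relative entropy was applied to the long time behavior of polymer models in \cite{jllo}. The doubling count is a form of Leray's lower bound on blow-up rates \cite{leray}. The logarithmic estimate for $\nabla u$ and the use of maximal regularity follow \cite{c-smo,cs}. Lagrangian methods for local existence and uniqueness in complex fluids appear in \cite{clag}, and the comparison of flows through maximal functions comes from \cite{cdl}. Our contribution is to use the entropy inequality as the spatial regularity estimate for \eqref{sys}, which reduces the theorem to a fixed point problem.

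\begin{definition}\label{def}
Fix $q>2$. The data $(u_0,f_0)$ are standard if $u_0\in W^{2,q}(\T)$, $\dv u_0=0$, $f_0\in W^{1,q}(\T;L^2(M))$, and $f_0(x,\cdot)\in\cP$ for every $x$. A velocity $u$ is admissible if $\dv u=0$ and
\[
u\in L^\infty(0,T;W^{1,\infty}(\T))\cap L^2(0,T;W^{2,q}(\T)).
\]
A solution on $[0,T]$ consists of an admissible $u$ and of $f\in L^\infty(\T\times(0,T);L^1(M))$ that satisfy \eqref{sys} and the initial conditions in the sense of distributions, with
\[
\Pi=-(-\Delta)^{-1}\partial_i\partial_j\big(\Sigma_{ij}[f]-u_iu_j\big).
\]
\end{definition}

\section{The main result and the auxiliary statements}

Throughout, $\|\cdot\|_r$ is the norm of $L^r(\T)$. Constants $C,C_0,C_1,\dots$ may depend on $M,c,k,\nu,\kappa$, on the exponents, and on the norms of the standard data, but not on $T$. Constants $K$ may also depend on $T$ and on other quantities that we indicate.

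\begin{theorem}\label{main}
Let $q>2$, let $(u_0,f_0)$ be standard data, and let $T>0$. Then \eqref{sys} has exactly one solution on $[0,T]$. It satisfies $f(x,\cdot,t)\in\cP$ and, for all $1<p<\infty$ and $\alpha>N/2$,
\begin{align}
\|\nabla\nabla u\|_{L^p(0,T;L^q(\T))}&\le CT^{1/p}\exp(\Lambda e^{\Lambda T}),\label{b1}\\
\sup_{t\le T}\|\nabla u(t)\|_\infty&\le Ce^{\Lambda T},\label{b2}\\
\sup_{t\le T}\|f(t)\|_{W^{1,q}(\T;H^{-\alpha}(M))}&\le C\exp(\Lambda e^{\Lambda T}).\label{b3}
\end{align}
The constant $\Lambda$ depends only on $M,c,k,\nu,\kappa,q$ and the norms of the data.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{cs}, where $q\ge4$, $p>2q/(q-2)$, $\alpha>N/2+1$ and $f_0>0$, together with the growth rate stated there. We do not discuss the supplementary result of \cite{cs} on higher derivatives.
\end{remark}

The first auxiliary statement concerns the fluid with a prescribed stress:
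\begin{equation}\label{ns}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\Pi=\dv\sigma,\qquad\dv u=0,\qquad u(0)=u_0 .
\end{equation}
We take for granted the classical two-dimensional theory \cite{la,temam}. For divergence-free $u_0\in L^2$ and $\sigma\in L^2(\T\times(0,T))$, there is a unique solution $u^\sigma$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. It is continuous in time with values in $L^2$, and it is smooth if $u_0$ and $\sigma$ are smooth. The energy inequality for the difference of two solutions gives
\begin{equation}\label{nsstab}
\|(u-\wt u)(t)\|_2^2+\int_0^t\|u-\wt u\|_{H^1}^2\,ds\le K\Big(\|u_0-\wt u_0\|_2^2+\int_0^t\|\sigma-\wt\sigma\|_2^2\,ds\Big),
\end{equation}
where $K$ depends on $\nu$, $T$ and $\|\nabla u\|_{L^2(\T\times(0,T))}$.

\begin{pro}\label{fluid}
Let $u_0$ be as in Definition \ref{def}, and let $B:[0,T]\to[e,\infty)$ be continuous and nondecreasing. Suppose that $|\sigma|\le S$ and $\|\nabla\sigma(t)\|_q\le B(t)$ almost everywhere. Then $u=u^\sigma$ satisfies, for $t\le T$ and $1<p<\infty$,
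\begin{equation}\label{fl}
\|u(t)\|_\infty\le C,\quad \|\nabla u(t)\|_\infty\le C\log B(t),\quad \int_0^t\|\nabla\nabla u\|_q^p\,ds\le C\int_0^tB^p\,ds,
\end{equation}
with $C$ independent of $B$. In particular, $u$ is admissible.
\end{pro}

The second statement concerns the particles on a single path, along which the velocity gradient is a matrix $A(t)$:
\begin{equation}\label{micro}
\partial_tF+\dv_g\big((A(t):c-\kappa\nabla_gU[F])F\big)=\kappa\Delta_gF,\qquad F(0)=F_0 .
\end{equation}

\begin{lemma}\label{path}
Let $A\in L^\infty(0,T;\mathbb R^{2\times2})$ and $F_0\in\cP\cap L^2(M)$. Then \eqref{micro} has a unique distributional solution in $L^\infty(0,T;L^1(M))$, and it belongs to $C([0,T];\cP)$. The solutions for two such pairs $(A,F_0)$ and $(\wt A,\wt F_0)$ satisfy
\begin{equation}\label{lip}
\|F(t)-\wt F(t)\|_{L^1(M)}^2\le Ce^{Ct}\|F_0-\wt F_0\|_{L^1(M)}^2+C\int_0^te^{C(t-s)}|A-\wt A|^2\,ds,
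\end{equation}
where $C$ depends only on $c,k,\kappa$.
\end{lemma}

The third statement assembles the paths.

\begin{pro}\label{kin}
Let $f_0$ be as in Definition \ref{def}, and let $u$ be admissible. The second line of \eqref{sys}, with initial value $f_0$, has a unique distributional solution $f^u$ in $L^\infty(\T\times(0,T);L^1(M))$. It takes values in $\cP$ and has the following properties.

\smallskip
\noindent{\rm(a)} For all $h\in\mathbb R^2$ and $t\le T$,
\begin{equation}\label{dq}
\|f^u(\cdot+h,t)-f^u(\cdot,t)\|_{L^q(\T;L^1(M))}^2\le|h|^2z(t),
\end{equation}
where $z$ is the solution of
\begin{equation}\label{z}
z'=C_0\big(1+\|\nabla u\|_\infty\big)z+C_0\|\nabla\nabla u\|_q^2,\qquad z(0)=C_0,
\end{equation}
and $C_0$ does not depend on $u$.

\smallskip
\noindent{\rm(b)} If $\wt u$ is also admissible, then
\begin{equation}\label{fstab}
\|f^u(t)-f^{\wt u}(t)\|_{L^2(\T;L^1(M))}^2\le K\int_0^t\|u-\wt u\|_{H^1}^2\,ds,
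\end{equation}
where $K$ depends on $u$ only through its two norms in Definition \ref{def}.
\end{pro}

\section{Proof of Proposition \ref{fluid}}

Let $\PP$ be the Leray projector. We use two standard linear estimates. First, for $j=1,2$ and $1\le r_1\le r_2\le\infty$,
\begin{equation}\label{heat}
\|\nabla^je^{\nu t\Delta}\PP v\|_{r_2}\le Ce^{-\nu t/2}\,t^{-\frac j2-\frac1{r_1}+\frac1{r_2}}\|v\|_{r_1}.
\end{equation}
For $t\le1$ this follows from Young's inequality, because the kernel is the periodization of a derivative of the Oseen kernel, which is bounded by $C(|x|+\sqrt t)^{-2-j}$ \cite{lr}. For $t\ge1$ it follows from the Fourier series. Second, by maximal regularity for the heat equation \cite{hp,lr} and the boundedness of $\PP$ on $L^q$, the operator
\begin{equation}\label{mr}
v\mapsto\int_0^t\nabla\nabla e^{\nu(t-s)\Delta}\PP v(s)\,ds
\end{equation}
is bounded on $L^p(0,T;L^q(\T))$ for $1<p,q<\infty$, uniformly in $T$.

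We may assume that $u$ is smooth. Indeed, extend $\sigma$ by zero to $t<0$, mollify it in $x$ and over past times, and mollify $u_0$. The hypotheses are preserved because $B$ is nondecreasing, and \eqref{fl} passes to the limit by \eqref{nsstab} and weak lower semicontinuity. With $\tau=\sigma-u\otimes u$, we have for $s\le t$
\begin{equation}\label{duh}
u(t)=e^{\nu(t-s)\Delta}u(s)+\int_s^te^{\nu(t-s')\Delta}\PP\dv\tau(s')\,ds' .
\end{equation}

\medskip
\noindent{\it The velocity.} The mean of $u$ is conserved, and $\frac d{dt}\|u\|_2^2+\nu\|\nabla u\|_2^2\le C$. By Poincar\'e's inequality, $\|u(t)\|_2\le C$, and therefore $\int_I\|\nabla u\|_2^2\,dt\le C$ on every interval $I\subset[0,T]$ of length at most one. Put $y(t)=1+\|u(t)\|_6$. The Gagliardo-Nirenberg inequality $\|u\|_6^3\le C\|u\|_2\|u\|_{H^1}^2$ gives
\begin{equation}\label{budget}
\int_Iy^3\,dt\le C_1\qquad(|I|\le1).
\end{equation}
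Since $\|\tau\|_3\le Cy^2$, formula \eqref{duh} and estimate \eqref{heat} with $(j,r_1,r_2)=(1,3,6)$ give
\[
y(t)\le y(s)+C_2(t-s)^{1/3}\max_{[s,t]}y^2 .
\]
Call $(s,t)$ a doubling interval at level $\lambda$ if $y(s)=\lambda$, $y(t)=2\lambda$, and $\lambda<y<2\lambda$ in between. For such an interval $\lambda\le4C_2(t-s)^{1/3}\lambda^2$, so that
\begin{equation}\label{cost}
\int_s^ty^3\,ds'\ge(t-s)\lambda^3\ge(4C_2)^{-3},
\end{equation}
whatever the level.

Fix $t$ and let $C_3=\max\{y(0),C_1^{1/3}\}$. By \eqref{budget}, there is $s_0\in[\max\{0,t-1\},t]$ with $y(s_0)\le C_3$. If $y(t)\ge2^JC_3$ for an integer $J\ge1$, then by continuity $[s_0,t]$ contains a doubling interval at each level $2^iC_3$, $0\le i<J$. These intervals are disjoint, so \eqref{budget} and \eqref{cost} imply $J\le(4C_2)^3C_1$. Thus $y\le C$, and hence $\|\tau\|_3\le C$. Now \eqref{duh} with $s=0$ and \eqref{heat} yield
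\[
\|u(t)\|_\infty\le\|u_0\|_\infty+C\int_0^\infty e^{-\nu s/2}s^{-5/6}\,ds\le C .
\]

\medskip
\noindent{\it The gradient.} Fix $t$, and put $G=\max_{[0,t]}\|\nabla u\|_\infty$, $R=B(t)+G$ and $\theta=\frac12-\frac1q>0$. On $[0,t]$ we have $\|\tau\|_\infty\le C$ and $\|\nabla\tau\|_q\le CR$. Take the gradient of \eqref{duh} with $s=0$. Applying \eqref{heat} either to $\tau$ with $j=2$ or to $\dv\tau$ with $j=1$, we find
\[
G\le\|\nabla u_0\|_\infty+C\int_0^\infty e^{-\nu s/2}\min\{s^{-1},Rs^{\theta-1}\}\,ds\le C\log R,
\]
where the integral is split at $s=R^{-1/\theta}$. Since
\[
C\log R\le C\log B(t)+C\log(1+G)\le C\log B(t)+\tfrac12G+C'
\]
and $\log B\ge1$, the second bound in \eqref{fl} follows.

\medskip
\noindent{\it The second derivatives.} The first two bounds give $\|\nabla\tau(t)\|_q\le CB(t)$. Also $\|\nabla\nabla e^{\nu t\Delta}u_0\|_q\le C\le CB(t)$. The last bound in \eqref{fl} now follows from \eqref{duh} and the boundedness of \eqref{mr}. \qed

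\section{Proof of Lemma \ref{path}}

In this section $\|\cdot\|$ is the norm of $L^1(M)$. We begin with the linear equation
\begin{equation}\label{lin}
\partial_tF+\dv_g(bF)=\kappa\Delta_gF,\qquad F(0)=F_0\in L^2(M),
\end{equation}
where $b$ is a bounded measurable vector field on $M\times(0,T)$. By the standard energy method \cite{lsu}, it has a unique solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. The evolution preserves mass and nonnegativity, so it contracts $L^1(M)$. If $b_n\to b$ boundedly almost everywhere and the initial values converge in $L^2$, then the solutions converge in $C([0,T];L^2)$. This is the energy estimate for their difference, whose source term is the divergence of $(b-b_n)F\to0$ in $L^2(M\times(0,T))$.

There is no other distributional solution in $L^\infty(0,T;L^1(M))$. Indeed, the difference $D$ of two solutions satisfies Duhamel's formula, as one sees by testing with eigenfunctions of $\Delta_g$. The dual form of the gradient bound $\|\nabla_ge^{\kappa t\Delta_g}\phi\|_{L^\infty}\le Ct^{-1/2}\|\phi\|_{L^\infty}$ then gives
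\begin{equation}\label{volt}
\|D(t)\|\le C\|b\|_{L^\infty}\int_0^t(t-s)^{-1/2}\|D(s)\|\,ds,
\end{equation}
which forces $D=0$.

Let $F,\wt F$ solve \eqref{lin} with drifts $b,\wt b$ and initial values in $\cP\cap L^2(M)$. We claim that
\begin{equation}\label{key}
\|F(t)-\wt F(t)\|\le\|F_0-\wt F_0\|+\Big(\frac1{2\kappa}\int_0^t\|b-\wt b\|_{L^\infty(M)}^2\,ds\Big)^{1/2}.
\end{equation}
By $L^1$ contraction and the triangle inequality, it suffices to treat $F_0=\wt F_0$. Suppose first that the drifts are smooth and that $F_0$ is smooth and positive. Then $\ell=\log(F/\wt F)$ is smooth, and integration by parts gives
\begin{align*}
\frac d{dt}\int_MF\ell\,dm&=\int_M\big(\ell\,\partial_tF-e^\ell\,\partial_t\wt F\big)\,dm\\
&=\int_MF\,\big(b-\wt b-\kappa\nabla_g\ell\big)\cdot\nabla_g\ell\,dm\le\frac1{4\kappa}\int_MF|b-\wt b|^2\,dm .
\end{align*}
The Csisz\'ar-Kullback-Pinsker inequality states that $\|F-\wt F\|^2\le2\int_MF\ell\,dm$. Hence
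\[
\|F(t)-\wt F(t)\|^2\le\frac1{2\kappa}\int_0^t\!\int_MF|b-\wt b|^2\,dm\,ds .
\]
By the convergence property above, this extends to bounded drifts and to $F_0\in\cP\cap L^2(M)$. Since $F$ has mass one, \eqref{key} follows.

We turn to \eqref{micro}. For $H\in C([0,T];\cP)$, let $F$ solve \eqref{lin} with $b=A:c-\kappa\nabla_gU[H]$. For two triples $(A,F_0,H)$ and $(\wt A,\wt F_0,\wt H)$, estimates \eqref{U} and \eqref{key} give
\begin{equation}\label{pic}
\|F(t)-\wt F(t)\|^2\le2\|F_0-\wt F_0\|^2+C\int_0^t\big(|A-\wt A|^2+\|H-\wt H\|^2\big)\,ds .
\end{equation}
For fixed $A$ and $F_0$, the map $H\mapsto F$ is therefore a contraction of $C([0,T];\cP)$ in the norm $\sup_te^{-\lambda t}\|H(t)\|$, if $\lambda$ is large. Its fixed point solves \eqref{micro}. Any solution of \eqref{micro} in $L^\infty(0,T;L^1(M))$ has a bounded drift by \eqref{U}. By linear uniqueness it lies in $C([0,T];\cP)$, so it is this fixed point. Finally, \eqref{lip} follows from \eqref{pic} with $H=F$, $\wt H=\wt F$ and Gronwall's inequality. \qed

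\section{Proof of Proposition \ref{kin}}

Let $X_{s,t}(x)$ be the position at time $s$ of the trajectory of $u$ that passes through $x$ at time $t$. The maps $X_{s,t}$ are bi-Lipschitz and preserve measure. As $q>2$, the function $f_0:\T\to L^2(M)$ is continuous, and so is $\nabla u(\cdot,s)$ for almost every $s$. For $a\in\T$, let $F^a$ solve \eqref{micro} with
\[
F_0=f_0(a,\cdot),\qquad A(s)=\nabla u(X_{s,0}(a),s),
\]
and define $f^u(X_{t,0}(a),\cdot,t)=F^a(t)$. By \eqref{lip} and dominated convergence, $f^u$ is a continuous function of $(x,t)$ with values in $\cP$.

To see that $f^u$ is the unique solution, let $f\in L^\infty(\T\times(0,T);L^1(M))$. The weak form of the second line of \eqref{sys} may be tested with $\psi(x,t)\phi(m)$, where $\phi$ is smooth and $\psi$ is Lipschitz and vanishes at $t=T$. The substitution $x=X_{t,0}(a)$ is bi-Lipschitz in space-time, preserves measure, and turns $\partial_t+u\cdot\nabla$ into $\partial_t$. It thus turns this weak form into the integral over $a$ of the weak form of \eqref{micro} for $t\mapsto f(X_{t,0}(a),\cdot,t)$. Hence $f^u$ is a solution. Conversely, if $f$ is a solution, choose $\psi(X_{t,0}(a),t)=\psi_1(a)\psi_2(t)$, with $\psi_1$ arbitrary and with $\psi_2,\phi$ in countable dense sets. We find that \eqref{micro} holds on almost every path, so $f=f^u$ by Lemma \ref{path}.

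For the estimates we use the standard pointwise inequality \cite{haj}
\[
|v(x)-v(x')|\le C|x-x'|\big(\mathcal M|\nabla v|(x)+\mathcal M|\nabla v|(x')\big).
\]
It holds for $v\in W^{1,q}(\T)$ and $x,x'$ outside a null set, where $\mathcal M$ is the Hardy-Littlewood maximal operator and $|x-x'|$ is the distance on $\T$. It extends to $L^2(M)$-valued $v$ by pairing with a countable dense set of unit vectors. If $Y,\wt Y:\T\to\T$ preserve measure, H\"older's inequality and the maximal theorem give
\begin{equation}\label{comp}
\|v\circ Y-v\circ\wt Y\|_\rho\le C\|\nabla v\|_q\|Y-\wt Y\|_r,\qquad\frac1\rho=\frac1q+\frac1r\le1 .
\end{equation}

Fix $t$ and $h$, let $\wt X$ be the flow of $\wt u$, and put $Y_s(x)=X_{s,t}(x)$ and $\wt Y_s(x)=\wt X_{s,t}(x+h)$. Both maps preserve measure. Gronwall's inequality gives, for $s\le t$,
\begin{equation}\label{sep}
|Y_s-\wt Y_s|\le\exp\Big(\int_s^t\|\nabla u\|_\infty\,ds'\Big)\Big(|h|+\int_s^t|u-\wt u|(\wt Y_{s'},s')\,ds'\Big).
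\end{equation}
Applying \eqref{lip} to these two paths, we obtain for every $x$
\begin{equation}\label{two}
\begin{split}
\|f^u(x,t)-f^{\wt u}(x+h,t)\|_{L^1(M)}^2\le{}&Ce^{Ct}\|f_0(Y_0)-f_0(\wt Y_0)\|_{L^2(M)}^2\\
&+C\int_0^te^{C(t-s)}|\nabla u(Y_s,s)-\nabla\wt u(\wt Y_s,s)|^2\,ds .
\end{split}
\end{equation}
Both assertions follow from this inequality.

For (a), let $\wt u=u$ and take the $L^{q/2}(\T)$ norm of \eqref{two}. Minkowski's inequality, \eqref{comp} with $(\rho,r)=(q,\infty)$, and \eqref{sep} bound the left side of \eqref{dq} by
\[
C_0|h|^2\Big(E(0,t)+\int_0^tE(s,t)\|\nabla\nabla u(s)\|_q^2\,ds\Big),\qquad
E(s,t)=e^{C_0\int_s^t(1+\|\nabla u\|_\infty)\,ds'} .
\]
By variation of constants, this expression equals $|h|^2z(t)$.

For (b), let $h=0$ and $r=2q/(q-2)$. By \eqref{sep} and the embedding $H^1\subset L^r$,
\[
\sup_{s\le t}\|Y_s-\wt Y_s\|_r^2\le K\int_0^t\|u-\wt u\|_{H^1}^2\,ds .
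\]
By \eqref{comp} with $\rho=2$,
\[
\|\nabla u(Y_s,s)-\nabla\wt u(\wt Y_s,s)\|_2\le C\|\nabla\nabla u(s)\|_q\|Y_s-\wt Y_s\|_r+\|\nabla(u-\wt u)(s)\|_2,
\]
and the $L^2(\T;L^2(M))$ norm of $f_0(Y_0)-f_0(\wt Y_0)$ is at most $C\|Y_0-\wt Y_0\|_r$. Integrating \eqref{two} over $\T$ gives \eqref{fstab}. \qed

\section{Proof of Theorem \ref{main}}

For a number $\Lambda\ge1$ to be chosen, put $B(t)=\exp(\Lambda e^{\Lambda t})$. Then $B'=\Lambda B\log B$, and so
\begin{equation}\label{B}
B(t)^2=e^{2\Lambda}+2\Lambda\int_0^tB^2\log B\,ds .
\end{equation}
Let $\cK$ be the set of matrix fields $\sigma$ with $|\sigma|\le S$ and $\|\nabla\sigma(t)\|_q\le B(t)$ almost everywhere. It is a nonempty closed subset of $L^2(\T\times(0,T))$. For $\sigma\in\cK$, the velocity $u=u^\sigma$ is admissible by Proposition \ref{fluid}, and we define
\[
\Phi(\sigma)=\Sigma[f^u].
\]

\medskip
\noindent{\it Invariance.} By \eqref{S}, $|\Phi(\sigma)|\le S$. By \eqref{S}, \eqref{dq} and the characterization of $W^{1,q}$ by difference quotients,
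\[
\|\nabla\Phi(\sigma)(t)\|_q^2\le Z(t):=4S^2z(t).
\]
Integrate \eqref{z} and use \eqref{fl} with $p=2$. This gives
\[
Z(t)\le C_*+C_*\int_0^t\big(Z\log B+B^2\big)\,ds,
\]
with $C_*$ independent of $\sigma$, $\Lambda$ and $T$. Choose $\Lambda=\max\{1,C_*\}$. Then $Z(0)<B(0)^2$. If $t$ were the first time at which $Z=B^2$, then \eqref{B} would give
\[
Z(t)\le C_*+2C_*\int_0^tB^2\log B\,ds<B(t)^2,
\]
a contradiction. Hence $Z<B^2$ on $[0,T]$, and $\Phi$ maps $\cK$ into itself.

\medskip
\noindent{\it Existence.} The norms of $u^\sigma$ in Definition \ref{def} are bounded uniformly on $\cK$. Thus \eqref{S}, \eqref{fstab} and \eqref{nsstab} give, with one constant $K$ for all $\sigma,\wt\sigma\in\cK$,
\begin{equation}\label{contr}
\|\Phi(\sigma)(t)-\Phi(\wt\sigma)(t)\|_2^2\le K\int_0^t\|\sigma-\wt\sigma\|_2^2\,ds .
\end{equation}
Consequently $\Phi$ is a contraction of $\cK$ in the norm $\big(\int_0^Te^{-2Kt}\|\sigma(t)\|_2^2\,dt\big)^{1/2}$. If $\sigma$ is its fixed point, then $u=u^\sigma$ and $f=f^u$ solve \eqref{sys}. The formula for $\Pi$ is obtained by taking the divergence of \eqref{ns}.

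\medskip
\noindent{\it Bounds.} Estimates \eqref{b1} and \eqref{b2} are contained in \eqref{fl}. For $\alpha>N/2$, the embedding $H^\alpha(M)\subset C(M)$ gives $L^1(M)\subset H^{-\alpha}(M)$. By \eqref{dq} and $z\le B^2$, the function $f(t)$ and its difference quotients in $x$ are bounded by $CB(t)$ in $L^q(\T;H^{-\alpha}(M))$. This space is reflexive, and \eqref{b3} follows.

\medskip
\noindent{\it Uniqueness.} Let $(u,f)$ and $(\wt u,\wt f)$ be any two solutions with the same data. By Proposition \ref{kin}, $f=f^u$ and $\wt f=f^{\wt u}$. Their stresses $\sigma=\Sigma[f]$ and $\wt\sigma=\Sigma[\wt f]$ are bounded, and $u=u^\sigma$, $\wt u=u^{\wt\sigma}$. As in \eqref{contr}, estimates \eqref{S}, \eqref{fstab} and \eqref{nsstab} give
\[
\|\sigma(t)-\wt\sigma(t)\|_2^2\le K\int_0^t\|\sigma-\wt\sigma\|_2^2\,ds,
\]
now with $K$ depending on the norms of $u$. Hence $\sigma=\wt\sigma$, and so $u=\wt u$ and $f=\wt f$. \qed

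\begin{remark}
The condition $f\in L^\infty(\T\times(0,T);L^1(M))$ in Definition \ref{def}, which is also used in \cite{cs}, gives a meaning to $f\nabla_gU[f]$ when $k$ is only Lipschitz. If $k$ is smooth, the system makes sense for $f\in L^\infty(\T\times(0,T);H^{-\alpha}(M))$, and uniqueness holds in this larger class. The reduction to paths is unchanged. The drift on each path is then smooth in $m$, so \eqref{volt} holds in the norm of $H^{-\alpha}(M)$, with a $C^j(M)$ norm of $b$ in the constant. Hence $f$ again takes values in $\cP$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{brs} V. I. Bogachev, M. R\"ockner, S. V. Shaposhnikov, Distances between transition probabilities of diffusions and applications to nonlinear Fokker-Planck-Kolmogorov equations, J. Funct. Anal. {\bf 271} (2016), 1262--1300.

\bibitem{ch} L. Chupin, Global existence results for some viscoelastic models with an integral constitutive law, arXiv:1311.7569.

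\bibitem{c} P. Constantin, Nonlinear Fokker-Planck Navier-Stokes systems, Commun. Math. Sci. {\bf 3} (2005), 531--544.

\bibitem{c-smo} P. Constantin, Smoluchowski Navier-Stokes systems, Contemp. Math. {\bf 429}, AMS, Providence (2007), 85--109.

\bibitem{clag} P. Constantin, Lagrangian-Eulerian methods for uniqueness in hydrodynamic systems, arXiv:1408.0020.

\bibitem{cftz} P. Constantin, C. Fefferman, E. Titi, A. Zarnescu, Regularity of coupled two-dimensional nonlinear Fokker-Planck and Navier-Stokes systems, Commun. Math. Phys. {\bf 270} (2007), 789--811.

\bibitem{cm} P. Constantin, N. Masmoudi, Global well-posedness for a Smoluchowski equation coupled with Navier-Stokes equations in 2D, Commun. Math. Phys. {\bf 278} (2008), 179--191.

\bibitem{cs} P. Constantin, G. Seregin, Global regularity of solutions of coupled Navier-Stokes equations and nonlinear Fokker Planck equations, Discrete Contin. Dyn. Syst. {\bf 26} (2010), 1185--1196; arXiv:0901.4462.

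\bibitem{csh} P. Constantin, G. Seregin, H\"older continuity of solutions of 2D Navier-Stokes equations with singular forcing, arXiv:0901.3508.

\bibitem{cdl} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna-Lions flow, J. Reine Angew. Math. {\bf 616} (2008), 15--46.

\bibitem{haj} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, Potential Anal. {\bf 5} (1996), 403--415.

\bibitem{hp} M. Hieber, J. Pr\"uss, Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic evolution equations, Commun. PDE {\bf 22} (1997), 1647--1669.

\bibitem{jllo} B. Jourdain, C. Le Bris, T. Leli\`evre, F. Otto, Long-time asymptotics of a multiscale model for polymeric fluid flows, Arch. Ration. Mech. Anal. {\bf 181} (2006), 97--148.

\bibitem{la} O. A. Ladyzhenskaya, The Mathematical Theory of Viscous Incompressible Flow, 2nd ed., Gordon and Breach, New York, 1969.

\bibitem{lsu} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, AMS, Providence, 1968.

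\bibitem{lmz} Z. Lei, N. Masmoudi, Y. Zhou, Remarks on the blowup criteria for Oldroyd models, arXiv:0907.2745.

\bibitem{lw} Z. Lei, Y. Wang, Global solutions for micro-macro models of polymeric fluids, arXiv:1203.2700.

\bibitem{lr} P. G. Lemari\'e-Rieusset, Recent Developments in the Navier-Stokes Problem, Chapman and Hall/CRC, Boca Raton, 2002.

\bibitem{leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. {\bf 63} (1934), 193--248.

\bibitem{temam} R. Temam, Navier-Stokes Equations and Nonlinear Functional Analysis, 2nd ed., SIAM, Philadelphia, 1995.

\end{thebibliography}
\end{document}
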